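\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,tikz,fullpage}

\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\FEPR}{\textsc{FEPR}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\latticelines}{\foreach \i in {-8,...,8}{\draw[gray]
  (\i,-4)--(\i,2) (-8,\i)--(8,\i) (\i+4,-4)--(\i-2,2);}}
\newcommand{\patch}[1]{\begin{scope}\clip #1;\fill[gray!20] #1;
  \latticelines\end{scope}\draw[thick] #1;}

\begin{document}
\title{Recognizing Outerplanar Matchstick Graphs Is \ER-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \textsc{Fixed Edge-Length Planar Realization} problem (\FEPR) asks whether a graph can be drawn with non-crossing straight-line edges of given lengths. With unit lengths, it is the recognition problem for \emph{matchstick graphs}. The problem is known to be \ER-complete for general planar graphs and NP-hard for $2$-trees with four distinct lengths. It is solvable in linear time for $2$-trees with one or two lengths and for maximal outerpaths.

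We prove that \FEPR\ is \ER-complete for outerplanar graphs with unit lengths. This holds even if the graph is a single strip of triangles and quadrilaterals, of pathwidth $2$ and maximum degree $5$, and whether or not the embedding is prescribed. The result settles the unit-length case of a question of Lazard, Lenhart, and Liotta, and it is optimal with respect to treewidth and pathwidth. We also prove \ER-completeness for triconnected graphs of pathwidth $3$ with unit lengths. Finally, we construct strips that are matchstick graphs, but all of whose realizations have doubly-exponentially small resolution.

\keywords{Graph realizations \and matchstick graphs \and outerplanar graphs \and pathwidth \and existential theory of the reals}
\end{abstract}

\section{Introduction}\label{sec:intro}

Many questions in Graph Drawing ask for a drawing that is planar and also meets metric requirements. The most basic such requirement fixes the length of every edge, as happens for the bars of a linkage or for the measured distances in a sensor network. In the \textsc{Fixed Edge-Length Planar Realization} problem (\FEPR), the input is a graph $G$ with a positive length for each edge. The question is whether $G$ has a \emph{planar straight-line realization}, that is, a planar straight-line drawing with exactly these lengths. If all the lengths are $1$, the positive instances are called \emph{matchstick graphs}. Eades and Wormald~\cite{EW} proved that recognizing matchstick graphs is NP-hard for biconnected graphs, and Cabello, Demaine, and Rote~\cite{CDR} proved it for triconnected graphs. Answering a question of Schaefer~\cite{Schaefer}, Abel et al.~\cite{Abel} showed that the problem is \ER-complete. It is thus as hard as deciding whether a system of polynomial equations and inequalities has a real solution.

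These results put no bound on the treewidth of the instances, and one may ask how much of the difficulty survives in graphs with a simple structure. Alegr\'{i}a, Borrazzo, Da Lozzo, Di Battista, Frati, and Patrignani~\cite{ABDDFP} investigated this for $2$-trees, the edge-maximal graphs of treewidth $2$. They proved NP-hardness with four distinct lengths. They also gave linear-time algorithms for three cases: at most two distinct lengths, a prescribed embedding, and maximal outerpaths (triangulated polygons whose dual tree is a path). Lazard, Lenhart, and Liotta~\cite{LLL} proved that every bipartite outerplanar graph is a matchstick graph. They asked for the complexity of testing whether an outerplanar graph can be drawn with a given ratio between its longest and shortest edge, and they singled out the case of unit lengths. As far as we know, not even NP-hardness was known in that case. NP-hardness is known for some related problems, namely the realization of trees of hinged polygons~\cite{Bowen} and the recognition of outerplanar unit disk graphs~\cite{Bhore}.

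We show that the whole difficulty of \FEPR\ is already present at pathwidth $2$. First, we prove that recognizing matchstick graphs is \ER-complete for outerpaths whose internal faces are triangles and quadrilaterals, even with a prescribed embedding (Section~\ref{sec:hardness}). Both kinds of faces are needed: with triangles only the problem takes linear time~\cite{ABDDFP}, and with quadrilaterals only the answer is always positive~\cite{LLL}. In particular, none of the three linear-time cases above extends from $2$-trees to their subgraphs, unless $\mathrm{P}=\ER$. Second, we prove \ER-completeness for triconnected graphs of pathwidth $3$ (Section~\ref{sec:triconnected}). This strengthens the hardness result of~\cite{CDR} for triconnected graphs, and no triconnected graph has smaller pathwidth. Third, we construct $n$-vertex outerpaths that are matchstick graphs, but only with some vertex at distance $2^{-2^{\Omega(n^{1/6})}}$ from a non-incident edge (Section~\ref{sec:resolution}). Definitions are collected in Section~\ref{sec:prelim} and open problems in Section~\ref{sec:conclusions}.

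In the construction of Abel et al., values are exchanged through the bars of the linkage. A strip is too narrow for that, so in our construction they are exchanged through the requirement that distant parts of the strip do not touch. Several of our tools come from earlier work. Rigid bodies made of unit triangles appear in~\cite{EW,CDR,ABDDFP}, and parallelograms have been used to transmit directions since Kempe~\cite{Kempe}. Abrahamsen, Miltzow, and Seiferth~\cite{AMS} copy, cross, and add real values by means of pieces that push each other in a packing. Miltzow and Schmiermann~\cite{MS} obtain multiplication from the second-order behavior of a curved constraint at a small scale. Unlike in those two works, every contact in our setting is a \emph{strict} inequality, so no value can be copied exactly through a contact. Moreover, there is no container, and all the pieces have to form one chain. All our reductions are many-one reductions in the Turing machine model.

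\section{Preliminaries}\label{sec:prelim}

\paragraph{Drawings and realizations.}
A straight-line drawing of a graph maps vertices to points and edges to the segments between them. Two edges are \emph{clean} in a drawing if their segments have no common point other than the image of a common end-vertex. A drawing is \emph{planar} if distinct vertices go to distinct points and every two edges are clean. Two clean edges of positive length stay clean under any sufficiently small perturbation of the vertices. A \emph{unit realization} is a straight-line drawing, not necessarily planar, in which every edge has length $1$. An \emph{embedding} consists of the circular order of the edges around each vertex and of the choice of the outer face.

\paragraph{Outerpaths and pathwidth.}
A biconnected outerplanar graph has an embedding, unique up to reflection, with every vertex on the outer face. The graph is an \emph{outerpath} if the internal faces of this embedding form a path in the dual graph. A graph has \emph{pathwidth} at most $k$ if there is a sequence of sets of at most $k+1$ vertices, called \emph{bags}, such that every edge lies in some bag and the bags containing any given vertex are consecutive. The treewidth of a graph is at most its pathwidth.

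\paragraph{The triangular lattice.}
Let $e_1,e_2$ be unit vectors forming an angle of $60^\circ$, with $e_1$ horizontal and pointing to the right. We use \emph{oblique coordinates}: $(x,y)$ is the point $p=xe_1+ye_2$. We write $x(p)=x$, $y(p)=y$, and $z(p)=x+y$. The Euclidean norm satisfies
\[
|p|^2=x^2+xy+y^2=(x+y/2)^2+\tfrac34y^2 .
\]
The \emph{lattice lines} are the lines on which one of $x,y,z$ is constant and integer. They cut the plane into equilateral triangles with unit sides. Let
\[
\F=\{x,\,-x,\,y,\,-y,\,z,\,-z\}.
\]
Rotations by multiples of $60^\circ$ preserve the lattice and permute $\F$ transitively. For $\alpha\in\F$, the distance of $p$ from the line $\alpha=0$ is $\frac{\sqrt3}{2}|\alpha(p)|$. In particular, $|\alpha(p)|\le 2|p|$.

\paragraph{The existential theory of the reals.}
The class \ER\ consists of the problems that reduce in polynomial time to deciding whether a Boolean combination of polynomial equations and inequalities with integer coefficients has a real solution. We have $\mathrm{NP}\subseteq\ER\subseteq\mathrm{PSPACE}$~\cite{Canny}. \FEPR\ with rational lengths is in \ER, since lengths and planarity can be expressed by a formula of polynomial size in the coordinates of the vertices.

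An instance of \textsc{Orientation} is an integer $m\ge3$ and a list of ordered triples of distinct elements of $\{1,\dots,m\}$. It is \emph{realizable} if there are $m$ points in the plane such that every listed triple forms a non-degenerate counterclockwise triangle. This problem contains the realizability problem for simple order types, so the following holds.

\begin{theorem}[Mn\"ev~\cite{Mnev}; see also~\cite{Shor,Matousek}]\label{th:mnev}
\textsc{Orientation} is \ER-hard.
\end{theorem}

\section{\ER-hardness for Outerpaths with One Edge Length}\label{sec:hardness}

This section is devoted to our main result.

\begin{theorem}\label{th:main}
Recognizing matchstick graphs is \ER-complete, even for outerpaths of pathwidth $2$ and maximum degree $5$ whose internal faces are triangles and quadrilaterals. The problem remains \ER-hard if the realization has to respect the outerplanar embedding.
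\end{theorem}

A forest has a planar straight-line realization for any lengths. To draw a rooted tree in a narrow cone with apex at the root, give each child its own subcone, place the child on the bisector of that subcone, and recur in a translate of the subcone with apex at the child. Hence Theorem~\ref{th:main} yields a dichotomy.

\begin{corollary}
On graphs of treewidth at most $k$, and on graphs of pathwidth at most $k$, \FEPR\ is trivial if $k=1$ and \ER-complete if $k\ge2$.
\end{corollary}

\subsection{Overview of the reduction}

A strip of unit triangles is rigid. A quadrilateral inserted between two such strips has to be drawn as a rhombus, so it lets one strip translate along a circle with respect to the other, without rotating. We call it a \emph{joint}; see Fig.~\ref{fig:gadgets}(a). Two joints with different directions together allow every small translation.

We fold a long strip back and forth on the triangular lattice, so that some of its rigid pieces touch. A planar realization has to open each of these \emph{contacts}, and this amounts to a strict linear inequality between the translations of two pieces; see Fig.~\ref{fig:gadgets}(b). Each joint contributes at most $2$ to a translation, while the touching parts are much longer than the number of joints. Hence they cannot slide past each other.

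We reach this construction through two auxiliary problems. In Section~\ref{sec:circle} we reduce \textsc{Orientation} to strict linear inequalities between points of a circle. In Section~\ref{sec:grid} we break these inequalities into comparisons between neighbors in a grid. In Section~\ref{sec:gadgets} we turn the grid into a strip, and in Section~\ref{sec:proof} we prove that the strip behaves as intended.

Both auxiliary problems have points of the plane as unknowns. We say that a system \emph{has small solutions} if, for every $\varepsilon>0$, it has a solution in which every unknown has norm less than $\varepsilon$. Positive instances will have small solutions, and negative instances will have no solution at all.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x={(6mm,0mm)},y={(3mm,5.196mm)}]
\patch{(0,0)--(3,0)--(3,1)--(0,1)--cycle}
\begin{scope}[shift={(3.742,0.395)}]
\patch{(0,0)--(3,0)--(3,1)--(0,1)--cycle}
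\end{scope}
\draw[thick] (3,0)--(3.742,0.395) (3,1)--(3.742,1.395);
\node at (4.8,-2.4) {(a)};
\end{tikzpicture}
\hfil
\begin{tikzpicture}[x={(6mm,0mm)},y={(3mm,5.196mm)}]
\patch{(-4,0)--(4,0)--(4,1)--(-4,1)--cycle}
\begin{scope}[shift={(0.2,-0.25)}]
\patch{(-1,-3)--(-1,0)--(2,0)--(5,-3)--(4,-3)--(2,-1)--(0,-1)--(0,-3)--cycle}
\end{scope}
\node at (2.3,-3.9) {(b)};
\end{tikzpicture}
\caption{(a) A joint between two rigid pieces. (b) A contact of type $-y$ that has been opened. The wall is on top, and the tip with its two legs is below.}
\label{fig:gadgets}
\end{figure}

\subsection{The auxiliary circle system}\label{sec:circle}

Let $\C=\{d:|d+e_1|=1\}$, a unit circle through the origin, and let $s=-2x-y$. We have $|d+e_1|^2-1=|d|^2-s(d)$ and $|d|^2=\frac14s(d)^2+\frac34y(d)^2$. Hence $d\in\C$ if and only if
\begin{equation}\label{eq:circle}
4s(d)=s(d)^2+3y(d)^2 .
\end{equation}
In particular, $s\ge0$ and $3y^2\le4s$ on $\C$. For small $|\eta|$, let $\gamma(\eta)$ be the point of $\C$ with
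\begin{equation}\label{eq:gamma}
y(\gamma(\eta))=\eta,\qquad s(\gamma(\eta))=2-\sqrt{4-3\eta^2}=\tfrac34\eta^2+O(\eta^4).
\end{equation}

A \emph{circle system} $S$ has unknowns that range over $\C$. Its constraints are inequalities $T_1+\dots+T_k>0$ with $k\ge1$, where each \emph{term} $T_i$ is $\pm x(d)$ or $\pm y(d)$ for some unknown $d$. Terms may be repeated; for example, $s(d)$ is a sum of three terms. The \emph{value} of an inequality is its left-hand side. We assume that every unknown occurs in a term, and we denote by $|S|$ the total number of terms.

\begin{lemma}\label{lem:circle}
Given an instance of \textsc{Orientation}, one can construct in polynomial time a circle system $S$ with the following properties.
\begin{enumerate}
\item[(a)] If $S$ has a solution, then the instance is realizable.
\item[(b)] If the instance is realizable, then $S$ has small solutions.
\end{enumerate}
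\end{lemma}

\begin{proof}
Consider $m$ points with Cartesian coordinates $a_i,b_i$, and put $f_{ij}=a_i+b_j$. The triple $(i,j,k)$ is counterclockwise if and only if $a_ib_j+a_jb_k+a_kb_i>a_jb_i+a_kb_j+a_ib_k$. After doubling and adding the squares of the six coordinates to both sides, this becomes
\begin{equation}\label{eq:orientation}
f_{ij}^2+f_{jk}^2+f_{ki}^2>f_{ji}^2+f_{kj}^2+f_{ik}^2 .
\end{equation}
The system $S$ has unknowns $A_i,B_i$ for every $i$, and $L_{ij},U_{ij},E_{ij}$ for all $i\ne j$. For all $i\neq j$, it requires
\begin{equation}\label{eq:bounds}
0<y(L_{ij})<y(A_i)+y(B_j)<y(U_{ij}),\qquad s(L_{ij})<y(E_{ij}).
\end{equation}
For every listed triple $(i,j,k)$, it requires
\begin{equation}\label{eq:triple}
s(L_{ij})+s(L_{jk})+s(L_{ki})-s(E_{ij})-s(E_{jk})-s(E_{ki})>s(U_{ji})+s(U_{kj})+s(U_{ik}).
\end{equation}

(a) Given a solution, put $a_i=y(A_i)$ and $b_i=y(B_i)$. Fix $i\ne j$ and drop the indices. By~\eqref{eq:circle} and~\eqref{eq:bounds}, we have $3f^2<3y(U)^2\le4s(U)$. Further, $0\le s(L)<y(E)$ gives $s(L)^2<y(E)^2\le4s(E)$, and so
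\[
3f^2>3y(L)^2=4s(L)-s(L)^2>4s(L)-4s(E).
\]
Thus $s(L)-s(E)<\frac34f^2<s(U)$, and~\eqref{eq:triple} implies~\eqref{eq:orientation}.

(b) Translate a realization so that all the $a_i$ and $b_i$ are positive. For small $\varepsilon>0$, put
\[
A_i=\gamma(\varepsilon a_i),\quad B_i=\gamma(\varepsilon b_i),\quad
L_{ij}=\gamma(\varepsilon f_{ij}-\varepsilon^2),\quad
U_{ij}=\gamma(\varepsilon f_{ij}+\varepsilon^2),\quad
E_{ij}=\gamma(\varepsilon^{3/2}).
\]
By~\eqref{eq:gamma}, both $s(L_{ij})$ and $s(U_{ij})$ equal $\frac34\varepsilon^2f_{ij}^2+O(\varepsilon^3)$, while $s(E_{ij})=O(\varepsilon^3)$. Hence, for every sufficiently small $\varepsilon$, the inequalities~\eqref{eq:bounds} hold, and~\eqref{eq:triple} follows from~\eqref{eq:orientation}. All the unknowns tend to $0$ with $\varepsilon$.\qed
\end{proof}

\subsection{The auxiliary grid system}\label{sec:grid}

A \emph{grid system} with $h$ rows and $w$ columns has an unknown point $t_{i,j}$ for all $1\le i\le h$ and $1\le j\le w$. Each pair $t_{i,j},t_{i,j+1}$ of neighbors in a row is of one of three kinds.
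\begin{itemize}
\item A \emph{rigid} pair requires $t_{i,j+1}=t_{i,j}$.
\item A \emph{circular} pair requires $t_{i,j+1}-t_{i,j}\in\C$.
\item A \emph{free} pair requires nothing.
\end{itemize}
Each pair $t_{i,j},t_{i+1,j}$ of neighbors in a column either is unconstrained or carries one \emph{comparison}. A comparison has a \emph{type} $\alpha\in\F$ and requires that its \emph{slack} $\alpha(t_{i,j}-t_{i+1,j})$ be positive.

\begin{lemma}\label{lem:grid}
Given a circle system $S$, one can construct in polynomial time a grid system $M$ with $O(|S|^2)$ rows and $O(|S|)$ columns, in which each inequality of $S$ owns a non-empty set of comparisons, with the following properties.
\begin{enumerate}
\item[(a)] Every solution of $M$ yields a solution of $S$ in which the value of each inequality is the sum of the slacks of the comparisons that it owns.
\item[(b)] If $S$ has small solutions, then so does $M$.
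\end{enumerate}
\end{lemma}

\begin{proof}
We describe $M$ by a sequence of \emph{states} $1,\dots,h$. In a state, each column either is blank or holds a \emph{wire}. A wire has a type in $\F$ and an \emph{owner}, which is an inequality of $S$. A wire in column $j$ of state $i$ stands for a comparison between $t_{i,j}$ and $t_{i+1,j}$ with the same type and owner. The last state will be entirely blank.

\emph{The first row.} Columns $1$ and $2$ are blank in state $1$. They are followed, for each unknown $d$ of $S$, by two consecutive blocks $P_d$ and $Q_d$ of columns. Each of the two blocks has one column for every term that involves $d$. In row $1$, the pairs inside a block are rigid, the pair between $P_d$ and $Q_d$ is circular, and all the other pairs are free. Thus the unknowns of the two blocks have common values $p_d$ and $q_d$, and $q_d-p_d\in\C$. A term $\alpha(d)$, where $\alpha\in\{\pm x,\pm y\}$, gives a wire of type $\alpha$ in its column of $Q_d$ and a wire of type $-\alpha$ in its column of $P_d$. Both are owned by the inequality that contains the term.

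\emph{The other rows.} Row $i+1$ has exactly one rigid pair, whose two columns are called \emph{active}, and all its other pairs are free. State $i+1$ is obtained from state $i$ by one of the following steps on the active columns.
\begin{itemize}
\item \emph{Swap:} exchange the contents of the two columns. This is allowed if one of them is blank or if their wires have linearly independent types.
\item \emph{Merge:} replace two wires with the same owner and with types $\alpha,\beta$ such that $\alpha+\beta\in\F$ by a blank and one wire of type $\alpha+\beta$ with that owner. Note that $\alpha$ and $\beta$ are then linearly independent.
\item \emph{Open:} replace two blanks by wires of types $-z$ and $z$ with the same owner.
\item \emph{Close:} replace wires of types $-z$ and $z$ with the same owner by two blanks.
\end{itemize}

The steps are scheduled as follows. First, by swaps, we move all the wires of types $\pm x$ to the left of all those of types $\pm y$. Then we process the inequalities one at a time. For an inequality $I$, we open a wire of type $-z$ in column $1$ and a wire of type $z$ in column $2$, both owned by $I$. We call the latter the \emph{cursor}. Moving the cursor by swaps does not change the order of the other wires.

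Consider a term of $I$. Its two wires have types $-\ell$ and $\ell$, for some $\ell\in\{x,y\}$. Let $\ell'=z-\ell$ be the other one of $x$ and $y$. We move the cursor next to the wire of type $-\ell$ and merge the two, which gives a cursor of type $\ell'$. These swaps are allowed because $z$ is independent of both $x$ and $y$. We then move the cursor next to the wire of type $\ell$ and merge again, which gives a cursor of type $z$. These swaps are allowed because, by the initial sorting, every wire between the two wires of the term has type $\pm\ell$.

After treating all the terms of $I$ in this way, we move the cursor back to column $2$ and close it with the wire in column $1$. These two are the only wires of $I$ at that moment. Afterwards, columns $1$ and $2$ are blank again. In total there are $w=2+2|S|$ columns and $O(w^2)$ steps, and the last state is blank.

(a) Consider points $t_{i,j}$ that satisfy the constraints within the rows. For an inequality $I$, let $V_i(I)$ be the sum of $\alpha(t_{i,j})$ over the wires of $I$ in state $i$, where $\alpha$ is the type of the wire and $j$ is its column. Then $V_1(I)$ is the value of $I$ under the assignment $d=q_d-p_d$, and $V_h(I)=0$.

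Every step preserves the sum of the types of the wires of $I$ in the active columns, and the two active unknowns of row $i+1$ are equal. Hence $V_{i+1}(I)$ is also the sum of $\alpha(t_{i+1,j})$ over the wires of $I$ in state $i$. It follows that
\begin{equation}\label{eq:slack}
V_i(I)-V_{i+1}(I)=\text{the total slack of the comparisons of $I$ between rows $i$ and $i+1$.}
\end{equation}
Summing over $i$ proves~(a).

(b) Take a solution of $S$, and take $\eta>0$ such that $hw\eta$ is less than the value of every inequality. In row $1$, put $t_{1,1}=t_{1,2}=0$, $p_d=0$, and $q_d=d$. We define the other rows in order, treating the rigid pair of row $i+1$ as a single point.

Except for the active point of a closing step, each point of row $i+1$ takes part in at most two comparisons with row $i$, and their types are linearly independent. We choose the point so that each of these comparisons has slack exactly $\eta$. If there are fewer than two, we add equations $x=0$ or $y=0$ to make the point unique.

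Now suppose that row $i+1$ closes the inequality $I$. By~\eqref{eq:slack}, the number $V=V_i(I)=z(t_{i,2})-z(t_{i,1})$ is at least $V_1(I)-hw\eta>0$. We choose the active point $t$ with $x(t)=0$ and $z(t)=z(t_{i,1})+V/2$. Both of its comparisons then have slack $V/2$.

This is a solution of $M$. Each of its points is a fixed linear function of $\eta$ and of the solution of $S$, and hence tends to $0$ with them.\qed
\end{proof}

\subsection{Description of the gadgets}\label{sec:gadgets}

Let $M$ be a grid system with $h$ rows and $w$ columns. We first build a polygonal path, called the \emph{track}, and then thicken it into a graph. The \emph{sides} of a polygonal path are its maximal straight segments, and its \emph{corners} are the points where it turns. All the sides that we use are parallel to lattice lines.

\paragraph{The contact gadget.}
Let $R$ be the parallelogram $[0,5]\times[0,5]$, in oblique coordinates.

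\begin{lemma}\label{lem:contact}
For every $\alpha\in\F$, there are two simple polygonal paths, a \emph{lower arc} from $(1,0)$ to $(2,0)$ and an \emph{upper arc} from $(3,5)$ to $(4,5)$, with the following properties.
\begin{enumerate}
\item[(a)] Their corners are rational, their sides are parallel to lattice lines, and they lie in the interior of $R$, except for their endpoints.
\item[(b)] Their intersection is one side of the lower arc, called the \emph{tip}. The tip lies in the relative interior of a side of the upper arc, called the \emph{wall}, on which $\alpha$ is constant.
\item[(c)] The two sides next to the tip, called the \emph{legs}, form angles of $120^\circ$ with it, and $\alpha$ increases along them away from the tip.
\end{enumerate}
\end{lemma}

\begin{proof}
In the regular hexagon $|x|,|y|,|z|\le2$, draw the diagonal from $(-2,0)$ to $(2,0)$ and the path $(-1,-1)$, $(-1,0)$, $(1,0)$, $(2,-1)$. These satisfy (b) and (c) for $\alpha=-y$, and their four ends lie on the boundary of the hexagon. Rotate this picture by a multiple of $60^\circ$ so that it satisfies (b) and (c) for the given $\alpha$. Scale it by $1/2$ and place it at the center of $R$.

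Among the four ends, those of the diagonal are consecutive around the hexagon. Among the four prescribed endpoints, $(3,5)$ and $(4,5)$ are consecutive around $R$. Hence four pairwise disjoint curves, running through the annulus between the two boundaries, join the ends of the diagonal to $(3,5)$ and $(4,5)$, and the ends of the path to $(1,0)$ and $(2,0)$. Replace each curve by a simple path through the annulus that has the same ends, rational corners, and sides parallel to lattice lines. If these paths are close enough to the curves, they are still pairwise disjoint.\qed
\end{proof}

We fix one such gadget for each of the six types.

\paragraph{The track.}
For $i=1,\dots,h$, draw \emph{row} $i$ as the segment from $(8,5i)$ to $(10w+7,5i)$. For $i<h$, join rows $i$ and $i+1$ by a segment, at their right ends if $i$ is odd and at their left ends if $i$ is even. This gives a path, which we direct away from $(8,5)$. We modify it and place \emph{marks} on it as follows.
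\begin{enumerate}
\item For $i<h$, mark the midpoint of the segment that joins rows $i$ and $i+1$. Also mark the point of row $i$ at distance $1$ from the end at which this segment is attached.
\item If $t_{i,j},t_{i,j+1}$ is a circular pair, mark the point $(10j+7,5i)$.
\item If $t_{i,j},t_{i,j+1}$ is a free pair, replace the segment from $(10j+6,5i)$ to $(10j+8,5i)$ by the detour through $(10j+6,5i+1)$ and $(10j+7,5i+1)$. Mark the midpoints of the two non-horizontal sides of the detour.
\item If $t_{i,j},t_{i+1,j}$ carries a comparison of type $\alpha$, translate the contact gadget for $\alpha$ by $(10j,5i)$. Replace the part of row $i$ between the ends of the lower arc by that arc. Replace the part of row $i+1$ between the ends of the upper arc by that arc.
\item Cut off every corner whose angle is $60^\circ$ by a short segment in the third lattice direction. This creates two corners with angles of $120^\circ$.
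\end{enumerate}
The \emph{site} $(i,j)$ is the part of the track that comes from the points of row $i$ with $10j\le x\le10j+5$, including the arcs inserted there. A site contains no mark.

Only finitely many local configurations occur. Hence the cuts in Step~5 can have a fixed rational length, so small that they create no intersection, remove no mark, and leave every tip in the relative interior of its wall. After scaling by an absolute constant, all the corners, ends, and marks are lattice points. Let $N=O(hw)$ be the number of marks. We scale once more, by
\[
K=10(N+10).
\]
Two disjoint edges of the lattice are at distance at least $\sqrt3/2$. Therefore the final track has the following properties.
\begin{enumerate}
\item[(T1)] Consecutive sides form angles of $120^\circ$. The corners, ends, and marks are lattice points at mutual distance at least $K$. No mark lies on a tip, a leg, or a wall.
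\item[(T2)] Two non-consecutive sides are at distance at least $K/2$, unless one is the wall and the other is the tip or a leg of the same contact gadget.
\item[(T3)] Between two sites that are consecutive along the track, there is no mark if they form a rigid pair, one mark on a horizontal side if they form a circular pair, and two marks on non-parallel sides otherwise. There are no other marks.
\end{enumerate}

\paragraph{The ribbon.}
Fix a \emph{thickness} $\rho\in\{1,2\}$. Theorem~\ref{th:main} uses $\rho=1$, and Section~\ref{sec:triconnected} uses $\rho=2$.

To each side $\sigma$ of the track, assign a \emph{band}. This is a closed region made of $\rho$ adjacent rows of lattice triangles, and one of its two boundary lines is the line of $\sigma$. In a contact gadget of type $\alpha$, the band of the tip lies on the side where $\alpha$ is larger, and the band of the wall lies on the side where $\alpha$ is smaller. For all the other sides, either choice will do.

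Consider two consecutive sides, traversed in the unit directions $u$ and $u'$. Their bands intersect in a rhombus with sides of length $\rho$, which has the common corner of the two sides as a vertex. We call the short diagonal of this rhombus a \emph{mitre}. It is parallel to $u'-u$, consists of $\rho$ lattice edges, and crosses both bands. At each end of the track, we take as a mitre any path of $\rho$ collinear lattice edges that starts there and crosses the band.

The \emph{bar} of a side is the part of its band between its two mitres. It is a convex quadrilateral tiled by lattice triangles. The bars have the following properties.
\begin{enumerate}
\item[(B1)] Each mitre lies within distance $4$ of its corner or end of the track. Hence each bar lies within distance $4$ of its side.
\item[(B2)] Consecutive bars intersect exactly in their common mitre.
\item[(B3)] In a contact gadget of type $\alpha$, let $c$ be the value of $\alpha$ on the wall. The bar of the wall lies in the half-plane $\alpha\le c$. The bars of the tip and of the legs lie in the half-plane $\alpha\ge c$.
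\end{enumerate}
Property (B1) holds because the rhombus has diameter $\rho\sqrt3<4$. Property (B2) holds because $u$ and $u'$ point to the same side of the line of the mitre, so that the two bars lie on opposite sides of that line. For (B3), note that the bar of a leg starts from a mitre in the band of the tip and extends in a direction in which $\alpha$ increases.

Take disjoint copies of the triangulated bars, and glue consecutive ones along their mitres. Nothing is glued at the contacts. The result is a triangulated disk, whose graph we denote by $T_\rho$. The lattice lines parallel to the sides of the track concatenate into $\rho+1$ disjoint paths that span $T_\rho$, called the \emph{rails}.

\paragraph{The joints.}
Number the marks $1,\dots,N$ along the track, and let $u_k$ be the unit direction of the track at the $k$-th mark. Let $g$ be a path of $\rho$ collinear lattice edges that starts at this mark and crosses the band. The parallelogram between $g$ and $g+u_k$ consists of $\rho$ rhombi, each made of two lattice triangles. In each rhombus, we delete the edge that separates the two triangles. The resulting $\rho$ quadrilaterals form the $k$-th \emph{joint}. The edges on $g$ and on $g+u_k$ are its \emph{rungs}, and its $\rho+1$ edges parallel to $u_k$ are its \emph{links}.

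If $\rho=2$, we also delete, at each of the two ends of the ribbon, the vertex of degree $2$ at which the boundary has an angle of $60^\circ$. We denote the resulting graph by $G_\rho$. It inherits an embedding $\mathcal E$ from the disk, and we call the internal faces of $\mathcal E$ \emph{cells}.

Removing all the links splits $G_\rho$ into triangulated disks $H_0,\dots,H_N$, called \emph{pieces}. They correspond to the parts into which the marks cut the track, so each site belongs to one piece. Placing every vertex at its lattice point gives the \emph{reference drawing} $\Gamma_0$. This is a unit realization, which fails to be planar at the contacts.

\begin{lemma}\label{lem:structure}
The graph $G_\rho$ has $O(h^2w^2)$ vertices and can be constructed in polynomial time. The graph $G_1$ is an outerpath of pathwidth $2$ and maximum degree $5$, its outerplanar embedding is $\mathcal E$, and its cells are triangles and quadrilaterals.
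\end{lemma}

\begin{proof}
The track has length $O(hwK)=O(h^2w^2)$, which gives the first claim. For $\rho=1$, every vertex lies on the boundary of the disk, and the triangles of $T_1$ form a path in the dual graph. Hence $T_1$ is a maximal outerpath, and its triangles, in this order, are the bags of a path decomposition of width $2$. The angle of the disk at any vertex is at most $240^\circ$, so every degree is at most $5$. Finally, $G_1$ is obtained from $T_1$ by merging disjoint pairs of consecutive triangles.\qed
\end{proof}

\subsection{Proof of the reduction}\label{sec:proof}

The three lemmas below hold for both values of $\rho$. For vectors $\tau_0,\dots,\tau_N$, let $\Gamma(\tau_0,\dots,\tau_N)$ be the drawing obtained from $\Gamma_0$ by translating each piece $H_k$ by $\tau_k$. It is a unit realization if and only if the links have length $1$, that is,
\begin{equation}\label{eq:joint}
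|\tau_k-\tau_{k-1}+u_k|=1\qquad\text{for }k=1,\dots,N.
\end{equation}
Suppose that the $k$-th mark belongs to a circular pair $t_{i,j},t_{i,j+1}$, and that the pieces of the two sites are translated by $t_{i,j}$ and $t_{i,j+1}$. Depending on the direction in which row $i$ is traversed, we then have $\tau_k-\tau_{k-1}+u_k=\pm(t_{i,j+1}-t_{i,j}+e_1)$. So, at such a mark, \eqref{eq:joint} is exactly the constraint of the circular pair.

\begin{lemma}\label{lem:translation}
Up to an isometry, every planar unit realization $\Gamma$ of $G_\rho$ is of the form $\Gamma(\tau_0,\dots,\tau_N)$.
\end{lemma}

\begin{proof}
Two unit triangles with a common edge lie on opposite sides of it in $\Gamma$, as otherwise their third vertices would coincide. Hence each piece is drawn congruent to its reference drawing, and its position is determined by the position of any one of its triangles. We apply an isometry that puts $H_0$ in its reference position, and we proceed by induction on $k$.

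Let $(a,b,b',a')$ be a quadrilateral of the $k$-th joint, with rungs $ab$ in $H_{k-1}$ and $a'b'$ in $H_k$. Its four vertices are distinct in $\Gamma$, so $b$ and $a'$ are the two intersection points of the unit circles around $a$ and $b'$. Thus it is drawn as a non-degenerate rhombus $Q$, with $b'-a'=b-a$.

Let $(a,b,f)$ be the triangle of $H_{k-1}$ on the rung $ab$. We claim that it lies on the side of the line $ab$ that does not contain $Q$. Suppose not. One of the angles of $Q$ at $a$ and $b$ is at least $90^\circ$, so one of the edges $af$ and $bf$ enters the interior of $Q$. By planarity, $f$ lies in the interior of $Q$. Starting at $f$, follow its rail for three edges away from the joint. By (T1) and (B1), this path stays in one bar and in $H_{k-1}$, so it is drawn as a segment of length $3$. It avoids the vertices of $Q$, so by planarity it lies inside $Q$. This is impossible, since $Q$ has diameter less than $2$.

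In the same way, the triangle $(a',b',f')$ of $H_k$ on the rung $a'b'$ lies on the side of the line $a'b'$ that does not contain $Q$. Hence, both in $\Gamma$ and in $\Gamma_0$, the triangle $(a',b',f')$ is a translate of the mirror image of $(a,b,f)$ in the line $ab$. By induction, $(a,b,f)$ is a translate of its reference drawing. So the same holds for $(a',b',f')$, and hence for $H_k$.\qed
\end{proof}

\begin{lemma}\label{lem:sound}
Every planar unit realization $\Gamma$ of $G_\rho$ yields a solution of $M$. If a comparison has slack $\delta$ in this solution, then some vertex of $\Gamma$ is at distance less than $\delta$ from an edge not incident to it.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma(\tau_0,\dots,\tau_N)$ by Lemma~\ref{lem:translation}, and let $t_{i,j}$ be the translation of the piece that contains the site $(i,j)$. By (T3) and~\eqref{eq:joint}, the constraints of the rigid and circular pairs hold.

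Consider a comparison of type $\alpha$ between $t_{i,j}$ and $t_{i+1,j}$, and let $\tau=t_{i,j}-t_{i+1,j}$. By~\eqref{eq:joint}, we have $|\tau_k-\tau_{k-1}|\le2$ for every $k$, hence $|\tau|\le2N$. Translate $\Gamma$ so that the piece containing the wall of this gadget is in its reference position. The piece containing the tip and the legs is a different one, by (T3), and it is now translated by $\tau$.

Let $\lambda$ be the line of the wall. In $\Gamma_0$, the mitre between the tip and one of the legs has an endpoint $q$ on $\lambda$. Let $v$ be the unit direction of that leg, away from the tip; then $\alpha(v)=1$. By (T1) and (B1), the following two facts hold in $\Gamma_0$.
\begin{itemize}
\item The points $q+rv$ with $0\le r\le K-8$ are covered by edges of the bar of the leg.
\item The points of $\lambda$ within distance $K-8$ of $q$ are covered by edges of the bar of the wall.
\end{itemize}

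Suppose that $\alpha(\tau)\le0$, and let $r=-\alpha(\tau)$. Then $0\le r\le4N$. The point $q+\tau+rv$ lies on $\lambda$, within distance $6N\le K-8$ of $q$. Hence, in $\Gamma$, it lies on an edge of each of the two pieces. As the pieces have no common vertex, this contradicts planarity. So the slack $\delta=\alpha(\tau)$ is positive.

Finally, the vertex drawn at $q+\tau$ is at distance $\frac{\sqrt3}{2}\delta$ from $\lambda$. Its orthogonal projection on $\lambda$ is within distance $2N$ of $q$, so it lies on an edge of the bar of the wall.\qed
\end{proof}

\begin{lemma}\label{lem:complete}
If $M$ has small solutions, then $G_\rho$ has a planar unit realization with embedding $\mathcal E$.
\end{lemma}

\begin{proof}
Take a solution of $M$ close to $0$. Translate the piece that contains the site $(i,j)$ by $t_{i,j}$. By (T3), this is well defined, and~\eqref{eq:joint} holds at the marks of the circular pairs.

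Every other piece $H_k$ lies between two marks with non-parallel directions $u_k$ and $u_{k+1}$, and $\tau_{k-1}$ and $\tau_{k+1}$ are already defined. We need $\tau_k$ such that
\[
|\tau_k-\tau_{k-1}+u_k|^2=1\qquad\text{and}\qquad|\tau_{k+1}-\tau_k+u_{k+1}|^2=1 .
\]
These equations hold when the three translations are $0$. At that point, their gradients with respect to $\tau_k$ are $2u_k$ and $-2u_{k+1}$, which are linearly independent. By the implicit function theorem, there is a solution $\tau_k$ that tends to $0$ with $\tau_{k-1}$ and $\tau_{k+1}$. We thus obtain unit realizations $\Gamma$ arbitrarily close to $\Gamma_0$.

We show that $\Gamma$ is planar if it is close enough to $\Gamma_0$. Take two edges, and choose a bar containing each of them.
\begin{itemize}
\item If the bars are equal, consecutive, or disjoint, then the two edges are clean in $\Gamma_0$; for consecutive bars this follows from (B2). Hence they are clean in $\Gamma$.
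\item Otherwise, by (T2) and (B1), one bar is that of the wall and the other is that of the tip or of a leg of the same gadget. Let this gadget represent the comparison of type $\alpha$ between $t_{i,j}$ and $t_{i+1,j}$. By (B3), in $\Gamma$ the first bar lies in the half-plane $\alpha\le c+\alpha(t_{i+1,j})$, and the second lies in the half-plane $\alpha\ge c+\alpha(t_{i,j})$. These half-planes are disjoint, since the comparison holds.
\end{itemize}
So every two edges are clean. As the graph is connected and the edges have positive length, distinct vertices are drawn at distinct points.

Finally, the circular order of the edges around each vertex is the same in $\Gamma$ as in $\Gamma_0$, and each cell is a convex polygon with the same orientation in both drawings. Hence the cells are the internal faces of $\Gamma$.\qed
\end{proof}

\paragraph{Proof of Theorem~\ref{th:main}.}
Membership in \ER\ was noted in Section~\ref{sec:prelim}. Given an instance of \textsc{Orientation}, construct the circle system $S$ of Lemma~\ref{lem:circle}, the grid system $M$ of Lemma~\ref{lem:grid}, and the graph $G_1$. By Lemma~\ref{lem:structure}, this takes polynomial time and $G_1$ has the required structure.

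If the instance is realizable, then $S$ and $M$ have small solutions, by Lemmas~\ref{lem:circle}(b) and~\ref{lem:grid}(b). By Lemma~\ref{lem:complete}, $G_1$ has a planar unit realization with its outerplanar embedding. Conversely, suppose that $G_1$ has a planar unit realization, with any embedding. Then $M$ has a solution by Lemma~\ref{lem:sound}, $S$ has a solution by Lemma~\ref{lem:grid}(a), and the instance is realizable by Lemma~\ref{lem:circle}(a). The theorem now follows from Theorem~\ref{th:mnev}.\qed

\section{Triconnected Graphs}\label{sec:triconnected}

A triconnected graph has minimum degree at least $3$, and hence treewidth and pathwidth at least $3$. We show that this smallest possible width is enough for \ER-hardness.

\begin{theorem}\label{th:triconnected}
Recognizing matchstick graphs is \ER-complete for triconnected planar graphs of pathwidth $3$ and maximum degree $6$.
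\end{theorem}

\begin{proof}
We repeat the proof of Theorem~\ref{th:main} with $G_2$ in place of $G_1$. Only the structure of $G_2$ remains to be checked. Its maximum degree is $6$, as it is locally a subgraph of the lattice. We call its rails \emph{left}, \emph{middle}, and \emph{right}.

\emph{Pathwidth.} It suffices to consider the supergraph $T_2$. The triangles between the middle rail and either outer rail form a sequence, in which each triangle adds the next vertex of one of these two rails. We sweep both sequences, maintaining a triple $(l,m,r)$ with one vertex from each rail. Initially, the triple consists of the vertices of the first mitre.

If the next triangle on the left adds a vertex of the left rail, we replace $l$ by that vertex. Otherwise, if the next triangle on the right adds a vertex of the right rail, we replace $r$ by that vertex. Otherwise, either the sweep is over, or the next triangles on both sides add the successor of $m$, and we replace $m$ by it. Each step gives a bag, consisting of the old triple and the new vertex. Every triangle lies in a bag, and the bags containing any given vertex are consecutive. So the pathwidth is at most $3$.

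\emph{Connectivity.} We use a standard criterion (see, e.g.,~\cite{MT}): a biconnected plane graph with at least four vertices is triconnected if the boundaries of any two faces share nothing, one vertex, or one edge.

Every face of $\mathcal E$ is bounded by a cycle, so $G_2$ is biconnected. Two cells with a common vertex lie in the same bar or in consecutive bars. In $\Gamma_0$ they are strictly convex faces of a planar drawing of these bars, so they share one vertex or one edge.

The outer cycle consists of the two outer rails and the two ends of the middle rail. Each cell meets exactly one outer rail, in one vertex or one edge. This settles the cells that contain no end of the middle rail. After the deletion of the vertices of degree $2$, each end of the middle rail lies in exactly two cells. Each of them is a triangle formed by that end, its neighbor on the middle rail, and an end of an outer rail. Such a triangle meets the outer cycle in exactly one edge.\qed
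\end{proof}

\section{Outerpaths with Doubly-exponentially Small Resolution}\label{sec:resolution}

Order types may require coordinates with exponentially many bits~\cite{GPS}. A similar phenomenon occurs for strips of unit triangles and rhombi.

\begin{theorem}\label{th:resolution}
For every $k\ge1$, there is an outerpath with $O(k^6)$ vertices that is a matchstick graph and has the following property. In each of its planar unit realizations, some vertex is at distance less than $(2/3)^{2^{k-1}}$ from an edge not incident to it.
\end{theorem}

\begin{proof}
Let $S$ be the circle system with unknowns $d_1,\dots,d_k$ and inequalities
\[
y(d_i)-2s(d_i)>0\quad(1\le i\le k),\qquad s(d_i)-y(d_{i+1})>0\quad(1\le i<k).
\]
By~\eqref{eq:gamma}, the points $d_i=\gamma(\varepsilon^{3^{i-1}})$ form a solution for every small $\varepsilon>0$. Let $M$ and $G_1$ be obtained from $S$ as in Section~\ref{sec:hardness}. Since $|S|=O(k)$, the graph $G_1$ has $O(k^6)$ vertices. It is a matchstick graph by Lemmas~\ref{lem:grid}(b) and~\ref{lem:complete}.

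At a point of $\C$ with $y>2s$, we have $y>0$, and~\eqref{eq:circle} gives both $3y^2\le4s<2y$ and $4s<\frac14y^2+3y^2$. Thus $y<2/3$ and $s<y^2$. So every solution of $S$ satisfies $0<y(d_1)<2/3$ and $0<y(d_{i+1})<y(d_i)^2$. Hence the value of the inequality $y(d_k)-2s(d_k)>0$ is less than $(2/3)^{2^{k-1}}$. By Lemma~\ref{lem:grid}(a), in every solution of $M$ the comparisons owned by this inequality have slack less than this number. The theorem follows from Lemma~\ref{lem:sound}.\qed
\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclusions}

We proved that \FEPR\ attains its full complexity with a single edge length, on outerplanar graphs of pathwidth $2$ and on triconnected graphs of pathwidth $3$. Neither width can be lowered. The quadrilaterals are essential to our reduction, which therefore does not apply to $2$-trees.

Our pieces are rigid only because the edge lengths are exact. The question of Lazard, Lenhart, and Liotta~\cite{LLL} also concerns drawings whose edge-length ratio is at most a fixed constant $r>1$. Every outerplanar graph has such a drawing when $r\ge2$~\cite{LLL}, and we do not know the complexity for $1<r<2$.

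Two further restrictions seem worth studying. Vertices of degree $5$ are used only to turn the corners of a rigid piece, and we ask whether the problem stays \ER-hard for outerplanar graphs of maximum degree $4$ or $3$. Finally, the rigid pieces need cycles that share edges, so it would be interesting to determine the complexity of \FEPR\ for cacti, in which no two cycles do.

\end{document}
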